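\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp rates for effective dimension and information gain:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janz, Akhavan and Tsybakov determined, up to constants, the maximum effective
dimension and information gain of kernels in three regimes of regularity. We
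give a short, self-contained proof of their upper and lower bounds under the
same hypotheses. For stationary kernels, all three upper bounds come from one
Taylor expansion of the exponential function, and all three lower bounds come
from one design, a replicated grid.
\end{abstract}

\section{Introduction}

A kernel $k$ on $\cX\subset\R^d$ and a design $X=(x_1,\dots,x_n)\in\cX^n$
determine the Gram matrix $G=G_k(X):=[k(x_i,x_j)]_{i,j}$. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, with $\lambda_j:=0$ for
$j>n$. For $\rho>0$, the effective dimension is $\tr(G(G+\rho I)^{-1})$ and the
information gain is $\log\det(I+\rho^{-1}G)$. Their worst-case values are
\[
  D_n(\rho):=\sup_{X\in\cX^n}\sum_j\frac{\lambda_j}{\lambda_j+\rho},
  \qquad
  \Gamma_n(\rho):=\sup_{X\in\cX^n}\sum_j\log\Bigl(1+\frac{\lambda_j}{\rho}\Bigr).
\]
The first governs the risk of kernel regression \citep{zhang} and the second the
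regret of Gaussian process bandit algorithms \citep{srinivas}.

\citet{jat} bounded both quantities for kernels of finite smoothness, Gevrey
kernels and entire kernels of finite order, and proved matching lower bounds for
stationary kernels. Their argument changes with the regime. It draws on two
families of sampling inequalities, Chebyshev expansions, Poisson summation, the
tails of stable densities, Widom's eigenvalue asymptotics and matrix
concentration. We obtain the same bounds with none of these tools:
\begin{enumerate}
  \item For stationary kernels, the upper bounds follow by discarding high
  frequencies and replacing $e^{2\pi i\xi\cdot x}$ by its Taylor polynomial.
  Only the cutoff depends on the regime.
  \item The lower bounds follow from the smallest eigenvalue of the Gram matrix
  of a grid. Parseval's identity handles the first two regimes, and Lagrange's
  interpolation formula handles the third.
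  \item Without stationarity, one interpolation lemma covers the H\"older,
  Gevrey and entire classes, and the Sobolev class reduces to the stationary
  case.
\end{enumerate}
The rates are those of \citet{jat}; the contribution here is the proof. The
combination of a replicated grid with Parseval's identity appears, for the
Mat\'ern kernel, in \citet{wang}. Section~\ref{sec:related} gives the origins of
the other steps.

\paragraph{Notation}
Kernels are real and positive semidefinite, and $k\preceq K$ means that $K-k$ is
a kernel. Throughout,
\[
  Q:=[0,1]^d,\qquad a:=n/\rho,\qquad L:=\log(e^e+a),\qquad
  \kappa:=\sup_{x\in\cX}k(x,x),
\]
and $\langle\xi\rangle:=(1+\norm{\xi}^2)^{1/2}$. The letter $M$ denotes a
positive integer. The constants $c,C>0$, and those implicit in $\lesssim$,
$\gtrsim$ and $\asymp$, may depend on $d$, the kernel and the parameters of the
regime, but never on $n$, $\rho$, $M$ or the design.

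\section{Main results}

Following \citet{jat}, we measure how close a kernel is to having low rank. Say
that $k$ \emph{has residuals} $(\epsilon_M)$ if there is an integer $C_0\ge1$
such that, for each $M$, some kernels $K_M,R_M$ satisfy
\[
  k\preceq K_M+R_M,\qquad
  \sup_X\operatorname{rank}G_{K_M}(X)\le C_0M^d,\qquad
  \sup_xR_M(x,x)\le\epsilon_M^2 .
\]
This holds whenever $k(x,y)=\langle\Phi(x),\Phi(y)\rangle$ in a real Hilbert
space and
\begin{equation}\label{eq:width}
  \sup_x\dist(\Phi(x),V_M)\le\epsilon_M
  \quad\text{for some subspace $V_M$ with }\dim V_M\lesssim M^d .
\end{equation}
Indeed, the components of $\Phi$ in $V_M$ and $V_M^\perp$ are then feature maps
for suitable $K_M$ and $R_M$.

\begin{table}[ht]
\centering\small
\caption{The three regimes: algebraic, stretched-exponential and
super-exponential. Here $\tau,c>0$ are fixed, and $M_\star$ is the order of the
resolution $M$ at which the rates are attained.}
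\label{tab:rates}
\medskip
\begin{tabular}{@{}clcccc@{}}
\toprule
Row & Model density $S(\xi)$ & Residual profile & $M_\star$
  & Rate of $D_n$ & Rate of $\Gamma_n$\\
\midrule
1 & $\langle\xi\rangle^{-r}$, \ $r>d$ & $M^{-(r-d)/2}$ & $a^{1/r}$
  & $a^{d/r}$ & $a^{d/r}$\\ \addlinespace
2 & $e^{-\tau\norm{\xi}^\gamma}$, \ $0<\gamma\le1$ & $e^{-cM^\gamma}$
  & $L^{1/\gamma}$ & $L^{d/\gamma}$ & $L^{d/\gamma+1}$\\ \addlinespace
3 & $e^{-\tau\norm{\xi}^\gamma}$, \ $\gamma>1$ & $M^{-cM}$
  & $\dfrac{L}{\log L}$ & $\dfrac{L^d}{(\log L)^d}$
  & $\dfrac{L^{d+1}}{(\log L)^d}$\\
\bottomrule
\end{tabular}
\end{table}

The first theorem turns residuals into upper bounds.

\begin{theorem}[\citealp{jat}]\label{thm:principle}
Let $k$ have residuals $(\epsilon_M)$. For all $n\ge1$ and $\rho>0$,
\[
  D_n(\rho)\lesssim\inf_M\{M^d+a\epsilon_M^2\}.
\]
If also $\kappa<\infty$ and $\epsilon_M$ is at most a constant times a profile
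in Table~\ref{tab:rates}, then $D_n(\rho)$ and $\Gamma_n(\rho)$ are at most a
constant times the rates in that row.
\end{theorem}

\begin{proof}
Fix a design and put $N:=C_0M^d$. Since $G_{K_M}$ has rank at most $N$, Weyl's
inequality gives
$\lambda_{N+j}\le\lambda_{N+1}(G_{K_M})+\lambda_j(G_{R_M})=\lambda_j(G_{R_M})$.
Summing over $j\ge1$,
\begin{equation}\label{eq:tail}
  \sum_{j>N}\lambda_j\le\tr G_{R_M}\le n\epsilon_M^2 .
\end{equation}
Now $u/(1+u)\le\log(1+u)\le u$ for $u\ge0$, and $\lambda_1\le\tr G\le\kappa n$.
Splitting the sums at $N$ therefore gives
\begin{equation}\label{eq:split}
  D_n(\rho)\le N+a\epsilon_M^2,\qquad
  \Gamma_n(\rho)\le N\log(1+\kappa a)+a\epsilon_M^2 ,
\end{equation}
which contains the first claim.

\emph{Rows 2 and 3.} Take $M:=\lceil CM_\star\rceil$ with $C\ge1$. As
$M_\star\ge1$, we have $M\asymp M_\star$. In row~2, $M^\gamma\ge C^\gamma L$. In
row~3, $\log M\ge\frac12\log L$, so $M\log M\ge CL/2$. For $C$ large enough,
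$\epsilon_M^2\lesssim e^{-L}\le1/a$ in both cases, and \eqref{eq:split} yields
$D_n(\rho)\lesssim M_\star^d$ and $\Gamma_n(\rho)\lesssim M_\star^dL$.

\emph{Row 1.} By \eqref{eq:tail},
$\lambda_{2N}\le n\epsilon_M^2/N\lesssim nM^{-r}$. Hence
$\lambda_j\le Cnj^{-r/d}$ for all $j$: take
$M=\lfloor(j/(2C_0))^{1/d}\rfloor$ if $j\ge2C_0$, and use
$\lambda_j\le\kappa n$ otherwise. Thus
\[
  D_n(\rho)\le\Gamma_n(\rho)\le\int_0^\infty\log(1+Cau^{-r/d})\dif u
  =(Ca)^{d/r}\int_0^\infty\log(1+u^{-r/d})\dif u ,
\]
and the last integral converges because $r>d$.
\end{proof}

The second theorem shows that every row is attained. It concerns stationary
kernels
\[
  k(x,y)=\int_{\R^d}e^{2\pi i\xi\cdot(x-y)}\mu(\mathrm d\xi),
\]
where the spectral measure $\mu$ is positive with total mass $\kappa<\infty$.

\begin{theorem}[\citealp{jat}]\label{thm:sharp}
Let $\cX=Q$, let $k$ be stationary with $\mu(\mathrm d\xi)=s(\xi)\dif\xi$, and
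fix a row of Table~\ref{tab:rates}.
\begin{enumerate}
  \item If $s\lesssim S$ almost everywhere, then $D_n(\rho)$ and
  $\Gamma_n(\rho)$ are at most a constant times the rates in that row, for all
  $n\ge1$ and $\rho>0$.
  \item If $s\gtrsim S$ almost everywhere, then they are at least a positive
  constant times those rates, for all $n\ge1$ and $1\le\rho\le n$.
\end{enumerate}
\end{theorem}

Row~1 with $r=2\nu+d$ covers the Mat\'ern-$\nu$ kernel, and row~3 with
$\gamma=2$ covers the squared exponential kernel. The two parts of
Theorem~\ref{thm:sharp} are proved in Sections~\ref{sec:spectral}
and~\ref{sec:lower}. Neither proof uses Section~\ref{sec:smooth}, which treats
kernels that need not be stationary.

\section{Residual control from spectral tails}\label{sec:spectral}

Only the tail $T(W):=\mu\{\xi:\norm{\xi}>W\}$ of the spectral measure matters
for the upper bounds.

\begin{proposition}\label{prop:spectral}
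Let $k$ be stationary. Suppose that, for $W>0$, $T(W)\lesssim W^{d-r}$ (row~1)
or $T(W)\lesssim e^{-cW^\gamma}$ (rows 2 and~3). Then $k$ has residuals on $Q$
with the profile of that row.
\end{proposition}

\begin{proof}
View the complex space $L^2(\mu)$ as a real Hilbert space, with inner product
$\operatorname{Re}\int f\bar g\dif\mu$. Then $\Phi(x)(\xi):=e^{2\pi i\xi\cdot x}$
is a feature map for $k$. For $W>0$, approximate it by
\[
  \mathbf 1\{\norm{\xi}\le W\}\sum_{m<M}\frac{(2\pi i\xi\cdot x)^m}{m!}.
\]
For every $x$, this lies in the real span of the functions
$\mathbf 1\{\norm{\xi}\le W\}(i\xi)^\alpha$ with $|\alpha|<M$, of which there
are at most $M^d$. For real $u$,
\[
  \Bigl|e^{iu}-\sum_{m<M}\frac{(iu)^m}{m!}\Bigr|\le\frac{|u|^M}{M!}
  \le\Bigl(\frac{e|u|}{M}\Bigr)^M .
\]
Since $\norm{x}\le\sqrt d$ on $Q$, condition \eqref{eq:width} holds with
\[
  \epsilon_M^2=T(W)+\kappa\,(bW/M)^{2M},\qquad b:=2\pi e\sqrt d .
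\]
In rows 1 and 2, take $W=M/(eb)$. The first term then has the required order,
and the second is $\kappa e^{-2M}$. In row~3, take $W=M^\omega$ with
$1/\gamma<\omega<1$. Then
\[
  \epsilon_M^2\lesssim e^{-cM^{\omega\gamma}}+(bM^{\omega-1})^{2M}
  \lesssim M^{-(1-\omega)M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 1]
In row~1, integrating $s\lesssim S$ gives $T(W)\lesssim W^{d-r}$. In rows 2
and~3, $\int e^{c\norm{\xi}^\gamma}\dif\mu<\infty$ for $c=\tau/2$, and Markov's
inequality gives $T(W)\lesssim e^{-cW^\gamma}$. Apply
Proposition~\ref{prop:spectral} and Theorem~\ref{thm:principle}.
\end{proof}

The same proof applies to any $\mu$ with such an exponential moment for some
$c>0$, whether or not it has a density.

\section{Residual control from smoothness}\label{sec:smooth}

Now let $k$ be any kernel on $Q$, write $k_x:=k(x,\cdot)$, and let $\cB$ be the
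unit ball of its reproducing kernel Hilbert space. We verify \eqref{eq:width}
for $\Phi(x)=k_x$ by local interpolation.

Given integers $m,q\ge1$, divide $Q$ into $q^d$ closed cubes of side $1/q$,
called cells. For $f\colon Q\to\R$, set
\[
  E(f):=\max_{\text{cells }U}\ \inf_P\ \sup_U|f-P|,
\]
where $P$ ranges over polynomials of total degree at most $m$. Define $E(k)$ in
the same way, using $U\times U$ and polynomials in $2d$ variables.

\begin{lemma}\label{lem:local}
There is a subspace $V$ of dimension at most $(2mq)^d$ for which
$\Delta:=\sup_{x\in Q}\dist(k_x,V)$ satisfies
\[
  \Delta\le7^{dm}\sup_{f\in\cB}E(f)
  \qquad\text{and}\qquad
  \Delta^2\le49^{dm}E(k).
\]
\end{lemma}

\begin{proof}
Let $V$ be spanned by the $k_z$ with $z\in(mq)^{-1}\{0,\dots,mq\}^d$. On
$[0,m]$, the absolute values of the Lagrange basis polynomials for the nodes
$0,\dots,m$ sum to at most
\[
  \sum_{j=0}^m\frac{m^m}{j!\,(m-j)!}=\frac{(2m)^m}{m!}\le(2e)^m .
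\]
Fix $x$ in a cell $U$, and let $u_z$ be the values at $x$ of the tensor-product
Lagrange basis for the $(m+1)^d$ grid points $z\in U$. The signed measure
$\nu:=\delta_x-\sum_zu_z\delta_z$ is supported in $U$ and has total variation at
most $1+(2e)^{dm}\le7^{dm}$. Both $\nu$ and $\nu\otimes\nu$ annihilate
polynomials of total degree at most $m$. By the reproducing property,
$h:=k_x-\sum_zu_zk_z$ satisfies
\[
  \norm{h}=\sup_{f\in\cB}\int f\dif\nu,\qquad
  \norm{h}^2=\int k\dif(\nu\otimes\nu).
\]
Subtract a polynomial from each integrand, and use $\dist(k_x,V)\le\norm{h}$.
\end{proof}

For $\beta=\ell+\theta$ with $\ell\ge0$ an integer and $0<\theta\le1$, let
$\mathrm{Lip}(\beta)$ be the H\"older space $C^{\ell,\theta}$ on the cube in
question. For integer $\beta$, the space $C^\beta$ embeds in it. For $t>d/2$,
let $H^t(Q)$ consist of the restrictions to $Q$ of continuous $F\in L^2(\R^d)$
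with $\int\langle\xi\rangle^{2t}|\widehat F|^2\dif\xi<\infty$, under the
quotient norm.

\begin{proposition}\label{prop:smooth}
Each condition below implies $\kappa<\infty$ and residuals with the indicated
profile, and hence the upper bounds of Theorem~\ref{thm:principle}.
\begin{enumerate}
  \item \emph{Row 1, with $r=d+2\beta$ and $\beta>0$.} The ball $\cB$ is bounded
  in $H^{\beta+d/2}(Q)$, or $\cB$ is bounded in $\mathrm{Lip}(\beta)$, or
  $k\in\mathrm{Lip}(2\beta)$.
  \item \emph{Row 2, with $\gamma=1/\sigma$ and $\sigma\ge1$.} For some
  $A\ge1$, we have
  $\norm{\partial^\alpha g}_\infty\le A^{|\alpha|+1}(\alpha!)^\sigma$ for all
  $\alpha$, either for every $g\in\cB$ or for $g=k$.
  \item \emph{Row 3.} The kernel extends to an entire function on
  $\mathbb C^{2d}$ with $|k(z)|\lesssim\exp(C\norm{z}_\infty^p)$ for some $p>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In every case either $k$ is continuous or $\cB$ is uniformly bounded. Since
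$k(x,x)=\sup_{f\in\cB}f(x)^2$, this gives $\kappa<\infty$.

\emph{Part 1.} In the Sobolev case, let $K$ have spectral density
$\langle\xi\rangle^{-r}$. For $f\in\cB$ with an extension $F$ of bounded norm,
Fourier inversion and Cauchy--Schwarz give
\[
  \Bigl|\sum_jv_jf(x_j)\Bigr|^2
  =\Bigl|\int\widehat F(\xi)\sum_jv_je^{2\pi i\xi\cdot x_j}\dif\xi\Bigr|^2
  \le C\,v^\top G_K(X)v,\qquad v\in\R^n .
\]
The supremum of the left side over $\cB$ is $v^\top G_k(X)v$. So $k\preceq CK$,
and Proposition~\ref{prop:spectral} applies to $K$. In the two H\"older cases,
use Lemma~\ref{lem:local} with $m=\lceil2\beta\rceil$ and $q=M$. Taylor's
theorem gives $\sup_{\cB}E(f)\lesssim M^{-\beta}$ or $E(k)\lesssim M^{-2\beta}$,
respectively.

\emph{Parts 2 and 3.} In part~3, put $g=k$ and $\sigma:=1-1/p$. In both parts,
for some $A\ge1$,
\[
  \norm{\partial^\alpha g}_\infty\le A^{m+1}\,\alpha!\,m^{(\sigma-1)m}
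  \qquad\text{whenever }|\alpha|=m\ge1 .
\]
In part~2 this follows from $\alpha!\le m^m$. In part~3 it is Cauchy's estimate
on a polydisc of radius $m^{1/p}$ centred in $Q\times Q$, where
$|k|\lesssim\exp(C2^pm)$. There are at most $(2d)^m$ multi-indices of order $m$,
so Taylor's theorem gives $E(g)\le A(2dAm^{\sigma-1}/q)^m$. By
Lemma~\ref{lem:local}, either $\Delta$ or $\Delta^2$ is at most
\[
  A\,(Bm^{\sigma-1}/q)^m,\qquad B:=2dA\cdot49^d .
\]
In part~2, take $m=\lceil M^{1/\sigma}\rceil$ and
$q=\lceil eBm^{\sigma-1}\rceil$. Then $mq\lesssim M$ and the bound is at most
$A\exp(-M^{1/\sigma})$. In part~3, take $m=M$ and $q=1$. The bound is
$A(BM^{-1/p})^M\lesssim M^{-M/(2p)}$.
\end{proof}

\begin{remark}[Other forms of the hypotheses]
If $k$ has a feature map $\Phi$ of class $\mathrm{Lip}(\beta)$, then each
$f\in\cB$ equals $\langle v,\Phi(\cdot)\rangle$ with $\norm{v}\le1$, so part~1
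applies. The hypothesis of part~3 is invariant under affine changes of variable,
so it also covers $[-1,1]^d$. With Section~\ref{sec:spectral}, this accounts for
all the regularity classes treated by \citet{jat}.
\end{remark}

\section{Lower bounds from a replicated grid}\label{sec:lower}

We put all $n$ points on the coarse grid $Z_M:=M^{-1}J\subset Q$, where
$J:=\{0,\dots,M-1\}^d$. Replication multiplies the eigenvalues of $G_k(Z_M)$ by
about $n/M^d$, so it is enough to bound the smallest of them.

\begin{lemma}\label{lem:grid}
Let $k$ have spectral density $s$, and let $s_W$ be the essential infimum of $s$
on $[0,W]^d$. Every eigenvalue of $G_k(Z_M)$ is at least $M^d\zeta_M$, where
\[
  \zeta_M:=\max\{s_M,\ M^{-4dM}s_1\}.
\]
\end{lemma}

\begin{proof}
For a unit vector $v\in\R^J$, put
$p(\xi):=\sum_{j\in J}v_je^{2\pi ij\cdot\xi/M}$. For every $W>0$,
\begin{equation}\label{eq:form}
  v^\top G_k(Z_M)v=\int_{\R^d}|p|^2s\dif\xi\ge s_W\int_{[0,W]^d}|p|^2\dif\xi .
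\end{equation}
For $W=M$, the last integral equals $M^d$ by Parseval's identity. This proves
the bound $M^ds_M$, and also shows that $\sup|p|\ge1$.

For $W=1$, we recover $p$ from its values on $Q$. It is a polynomial of degree
less than $M$ in each of the variables $z_b=e^{2\pi i\xi_b/M}$, $1\le b\le d$.
Fix $t\in Q$ and interpolate at the points $\xi=(t+j)/M$, $j\in J$. The nodes
for $z_b$ are $e^{2\pi i(t_b+l)/M^2}$ with $0\le l<M$, and any two of them are
at distance $2\sin(\pi|l-l'|/M^2)\ge4/M^2$. Each Lagrange basis polynomial is a
product of $d(M-1)$ factors $(z_b-w')/(w-w')$, with $w\ne w'$ nodes, and each
factor has modulus at most $M^2$ when $|z_b|=1$. Hence
\[
  1\le\sup|p|\le M^{2d(M-1)}\sum_{j\in J}\Bigl|p\Bigl(\frac{t+j}{M}\Bigr)\Bigr| .
\]
The cubes $(Q+j)/M$ tile $Q$, so integrating over $t\in Q$ gives
$1\le M^{2dM-d}\int_Q|p|$. By Cauchy--Schwarz,
$\int_Q|p|^2\ge M^{2d-4dM}\ge M^{d-4dM}$. Substituting into \eqref{eq:form}
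proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 2]
Suppose that $M^d\le n$. Take $\ell:=\lfloor n/M^d\rfloor\ge n/(2M^d)$ copies of
each point of $Z_M$, and place any remaining points arbitrarily. The Gram matrix
has the principal submatrix $G_k(Z_M)\otimes\mathbf 1_\ell\mathbf 1_\ell^\top$,
whose nonzero eigenvalues are $\ell$ times those of $G_k(Z_M)$. By interlacing
and Lemma~\ref{lem:grid}, $\lambda_{M^d}\ge n\zeta_M/2$. Therefore
\begin{equation}\label{eq:lower}
  D_n(\rho)\ge M^d\frac{\theta}{1+\theta},\qquad
  \Gamma_n(\rho)\ge M^d\log(1+\theta),\qquad \theta:=\frac{a\zeta_M}{2}.
\end{equation}
As $1\le a\le n$, we have $1\le M_\star^d\lesssim n$ in every row. Choose
$M:=\max\{1,\lfloor\eta M_\star\rfloor\}$ for a small constant $\eta\in(0,1]$.
Then $\eta M_\star/2\le M\le M_\star$, and $M^d\le n$ once $\eta$ is small
enough.

\emph{Row 1.} Here $\zeta_M\ge s_M\gtrsim M^{-r}\ge1/a$. So $\theta\gtrsim1$,
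and both bounds in \eqref{eq:lower} are at least a constant times $M_\star^d$.

\emph{Rows 2 and 3.} If $M=1$, then $\zeta_M=s_1$ is a positive constant.
Otherwise $M\le\eta M_\star$, and
\begin{align*}
  \zeta_M&\ge s_M\gtrsim\exp\{-\tau(\sqrt d\,M)^\gamma\}
    \ge\exp\{-\tau d^{\gamma/2}\eta^\gamma L\} &&\text{in row 2},\\
  \zeta_M&\ge s_1\exp\{-4dM\log M\}\ge s_1\exp\{-4d\eta L\} &&\text{in row 3},
\end{align*}
where the second line uses $M\le L$. For $\eta$ small enough,
$\zeta_M\gtrsim e^{-L/2}\gtrsim a^{-1/2}$ in all cases, and so
$\theta\gtrsim a^{1/2}$. Thus $\theta/(1+\theta)\gtrsim1$ and
$\log(1+\theta)\gtrsim L$, uniformly over $a\ge1$. By \eqref{eq:lower},
$D_n(\rho)\gtrsim M_\star^d$ and $\Gamma_n(\rho)\gtrsim M_\star^dL$.
\end{proof}

\begin{remark}[Weaker hypotheses]
The lower bounds in row~3 used only $s_1>0$, so they hold even for band-limited
kernels with this property. Also, $\rho\ge1$ served only to ensure $M^d\le n$.
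For $0<\rho\le n$, replace $M$ by $\min\{M,\lfloor n^{1/d}\rfloor\}$, which does
not decrease $\zeta_M$. Combine the result with the trivial bounds
$D_n(\rho)\le n$ and $\Gamma_n(\rho)\le n\log(1+\kappa a)$. When $s\asymp S$,
this gives $D_n(\rho)\asymp\min\{n,M_\star^d\}$ in every row, and
$\Gamma_n(\rho)\asymp L\min\{n,M_\star^d\}$ in rows 2 and~3.
\end{remark}

\section{Related work}\label{sec:related}

The closest work is \citet{jat}, which contains the only other proof we know of
all three rows. Besides the statements, we take from it the notion of residuals,
the orthogonal splitting behind \eqref{eq:width}, and the use of lattice designs
and eigenvalue counts for lower bounds. Table~\ref{tab:compare} sets the two
proofs side by side. Much of the saving in the lower bounds comes from the
design. In the first two regimes, their lattice has about $n$ distinct points,
so the useful directions must be located inside a large Gram matrix. On the
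coarse grid every direction is useful.

\begin{table}[ht]
\centering\small
\caption{Tools used to prove the sharp rates for stationary kernels.}
\label{tab:compare}
\medskip
\begin{tabular}{@{}lp{8.2cm}l@{}}
\toprule
Bound & \citet{jat} & This paper\\
\midrule
Upper, row 1 & Sobolev embedding and a sampling inequality
  & Taylor's formula\\
Upper, row 2 & Gevrey estimates and a second sampling inequality
  & Taylor's formula\\
Upper, row 3 & Entire extension and a Chebyshev majorant
  & Taylor's formula\\ \addlinespace
Lower, row 1 & Compactly supported witness, Poisson summation
  & Parseval's identity\\
Lower, row 2 & Poisson summation, tails of stable densities
  & Parseval's identity\\
Lower, row 3 & Mercer's theorem, Widom's asymptotics, counting of product
  eigenvalues, matrix Hoeffding inequality & Lagrange's formula\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Widths and eigenvalues}
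Inequality \eqref{eq:tail} is a matrix form of Ismagilov's lower bound on
Kolmogorov widths. Its consequence for $\lambda_{2N}$ appears, for integral
operators, in \citet[Theorem~3]{takhanov}. A bound on information gain of the
shape \eqref{eq:split} was given by \citet{vakili}, assuming uniformly bounded
Mercer eigenfunctions. \citet[Appendix~C.1]{maran} use such a bound, together
with a Taylor expansion in the spectral representation, to control information
gain on small cells. Proposition~\ref{prop:spectral} instead expands once over
the whole cube, to a degree that grows with the frequency cutoff.

\paragraph{Local interpolation}
Lemma~\ref{lem:local} is the classical estimate of the power function by local
polynomial reproduction, written out for a tensor grid; see \citet{wu} and
\citet[Chapter~11]{wendland}.

\paragraph{Smallest eigenvalues}
Restricting the spectral integral as in \eqref{eq:form} is standard in the
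stability theory of kernel interpolation
\citep{schaback}; see also \citet[Chapter~12]{wendland}.
\citet[Appendix~I.2]{wang} applies the case $W=M$ to a replicated grid for the
Mat\'ern kernel, in a study of estimated covariance parameters. Our lower bound
in row~1 is essentially that argument, and row~2 extends it directly. For the
squared exponential kernel, the choice $W=M$ gives an eigenvalue bound
$e^{-CM^2}$ and hence only about $L^{d/2}$ directions. The sharp count comes
from taking $W=1$ on the same grid. The inequality needed there is a weak one of
Tur\'an--Remez type \citep[cf.][]{nazarov}, and its proof is the familiar use of
Lagrange polynomials to invert a Vandermonde matrix \citep[cf.][]{gautschi}.

\end{document}
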